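\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A short proof of homogenization for the $G$-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cardaliaguet, Nolen and Souganidis on the homogenization of the $G$-equation with a space-time periodic advection of small divergence, including their lower bound for the effective Hamiltonian. Integrating one Lipschitz solution over the period cell shows that the underlying control system is controllable on the torus, and the effective Hamiltonian is then read off from the closed trajectories. The proof needs no cell problem, no perturbed test functions and no regularity of fronts. With one further step it gives the optimal rate of convergence $O(\ep)$.
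\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior, for small $\ep>0$, of the viscosity solution of the $G$-equation
\begin{equation}\label{eq:G}
\begin{cases}
u^\ep_t=|Du^\ep|+V(\frac x\ep,\frac t\ep)\cdot Du^\ep & \text{in } \R^N\times(0,\infty),\\[2pt]
u^\ep=u_0 & \text{on } \R^N\times\{0\}.
\end{cases}
\end{equation}
The level sets of $u^\ep$ describe a flame that burns at unit speed while it is carried by the flow $-V$. Where $|V|\ge1$ the Hamiltonian is not coercive, and the classical theory of periodic homogenization does not apply. Cardaliaguet, Nolen and Souganidis \cite{CNS} showed that, if the divergence of $V$ is small, $u^\ep$ nevertheless converges to the solution of a problem of the form
\begin{equation}\label{eq:hom}
\begin{cases}
\bar u_t=\bar H(D\bar u) & \text{in } \R^N\times(0,\infty),\\[2pt]
\bar u=u_0 & \text{on } \R^N\times\{0\}.
\end{cases}
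\end{equation}
Our purpose is to give a short proof of this result.

The hypotheses are those of \cite{CNS}. The first is that
\begin{equation}\label{eq:per}
V:\R^{N+1}\to\R^N \ \text{ is Lipschitz continuous and $\Z^{N+1}$-periodic.}
\end{equation}
Let $Q=(-\frac12,\frac12)^N$, and let $c_I$ be the best constant in the isoperimetric inequality $\min(|E|,|Q\setminus E|)^{(N-1)/N}\le c_I\,{\rm Per}(E,Q)$ for $E\subset Q$. The second hypothesis is that, for all $t$,
\begin{equation}\label{eq:div}
\alpha(t):=\frac1{c_I}-\|\dv_x V(\cdot,t)\|_{L^N(Q)}\ge0,
\qquad\text{and}\qquad \alpha^*:=\int_0^1\alpha(t)\,dt>0 .
\end{equation}
The constant $c_I$ enters only through the classical Poincar\'e inequality
\begin{equation}\label{eq:poin}
\inf_{c\in\R}\|f-c\|_{L^{N/(N-1)}(Q)}\le c_I\int_Q|Df|\,dx\qquad\text{for Lipschitz } f .
\end{equation}
We also set
$$
b(t)=\int_Q\big(V(x,t)+x\dv_x V(x,t)\big)\,dx\qquad\text{and}\qquad \bar b=\int_0^1b(t)\,dt .
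$$

The result to be proved is \cite[Theorem 1.1]{CNS}.

\begin{Theorem}\label{thm:main}
Assume \eqref{eq:per} and \eqref{eq:div}. There is a convex, Lipschitz continuous and positively $1$-homogeneous $\bar H:\R^N\to\R$ such that, for every bounded continuous $u_0$, the solution $u^\ep$ of \eqref{eq:G} converges, as $\ep\to0$, locally uniformly in $\R^N\times[0,\infty)$ to the solution $\bar u$ of \eqref{eq:hom}. Moreover, for all $P\in\R^N$,
\begin{equation}\label{eq:lower}
\bar H(P)\ge |P|\int_0^1\big(1-c_I\|\dv_x V(\cdot,t)\|_{L^N(Q)}\big)\,dt+\bar b\cdot P
= c_I\alpha^*|P|+\bar b\cdot P .
\end{equation}
In particular, the convex map $P\mapsto\bar H(P)-\bar b\cdot P$ is coercive.
\end{Theorem}

For Lipschitz data, \cite[Theorem 1.2]{CNS} bounds the error by $C\ep^{1/3}$ on bounded time intervals. The same framework improves this as follows.

\begin{Theorem}\label{thm:rate}
Assume \eqref{eq:per} and \eqref{eq:div}. There is a constant $C$, depending only on $N$ and $V$, such that, for all bounded Lipschitz $u_0$ and all $\ep>0$,
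$$
|u^\ep-\bar u|\le C\,\|Du_0\|_\infty\,\ep\qquad\text{in }\R^N\times[0,\infty).
$$
\end{Theorem}

The order $\ep$ cannot be improved. Indeed, for $V=\cos(2\pi t)e_1$ one has $\bar H(P)=|P|$ and $u^\ep(x,t)=\bar u\big(x+\frac{\ep}{2\pi}\sin(\frac{2\pi t}\ep)e_1,t\big)$.

The proof of Theorem \ref{thm:main} rests on one observation. Suppose that some point of the torus cannot be steered to some other point during a long time interval. Then there is a periodic Lipschitz solution, with values in $[0,1]$, which at each intermediate time equals $1$ on one ball and $0$ on another, both of a fixed radius. By \eqref{eq:poin}, its mean increases by a fixed amount in every period, and this cannot go on for long. The remaining work is to concatenate trajectories.

We now compare this with earlier proofs. In \cite{CNS} the oscillation of the solution of a discounted cell problem is bounded by following the volume of level sets. This requires an interior ball property of fronts, a formula for the derivative of the volume they enclose, and a nonlinear differential inequality. The bound \eqref{eq:lower} is obtained separately, by vanishing viscosity. Xin and Yu \cite{XY} treated time independent incompressible flows by means of local reachability, approximate correctors and perturbed test functions; see also the survey \cite{XYR}. Siconolfi \cite{Si} gave a simpler proof of convergence for time independent $V$ of small divergence. It proceeds through the Lipschitz regularity of invariant sets, intrinsic distances and coercive approximations. These two proofs do not cover time dependent $V$.

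Closest to our controllability argument is the work of Burago, Ivanov and Novikov \cite{BIN} on nonperiodic incompressible flows; see also Feldman \cite{Fe}. In \cite{BIN} Lipschitz solutions are integrated over a cube, as they are here, and sets reachable forward and backward in time are both used. There, however, the Lipschitz solutions serve to approximate the characteristic function of a reachable set, whose volume and perimeter are then studied. The two balls allow us to skip that analysis. The price is a control time that depends on the Lipschitz constant of $V$. The oscillation bound of \cite{CNS} has no such dependence, but it makes no difference for the theorems above.

The other ideas are also borrowed. The computation in Lemma \ref{lem:mean} is the one behind \eqref{eq:lower} in \cite{CNS}, applied to the evolution equation. Homogenization is deduced from the shape of reachable sets in \cite{JST,BIN,ZZ}, and the description of a limit shape by closed curves is familiar from stable norms \cite{Bu} and rotation sets \cite{MZ}. Cutting and reassembling curves to get the rate $O(\ep)$ goes back to Burago \cite{Bu} and, for coercive convex Hamiltonians, to Tran and Yu \cite{TY}. We are not aware of an earlier proof of this rate for \eqref{eq:G} without coercivity.

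Section \ref{sec:hom} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:rate}, which that proof does not use, is devoted to Theorem \ref{thm:rate}. Three routine facts, one of which is \eqref{eq:poin}, are checked in the Appendix.

From the theory of viscosity solutions we need only the control formula (see \cite[Chapter III]{BCD} and \cite{ES}). Let $A\subset\R^N$ be nonempty, compact and convex, let $F:\R^{N+1}\to\R^N$ be bounded and Lipschitz, and let $u_0$ be bounded and continuous. Then the unique continuous viscosity solution of $u_t=\max_{a\in A}\,(F(x,t)-a)\cdot Du$ with $u(\cdot,0)=u_0$ is
\begin{equation}\label{eq:control}
u(x,t)=\sup\big\{u_0(\gamma(0)) : \gamma(t)=x,\ \ \gamma'(s)+F(\gamma(s),s)\in A \text{ for a.e. } s\big\},
\end{equation}
where $\gamma$ ranges over Lipschitz curves on $[0,t]$.

\section{Homogenization}\label{sec:hom}

We first fix some notation. Let $K=1+\|V\|_\infty$, and let $L$ be the Lipschitz constant of $V$ in $x$. A \emph{path} is a Lipschitz curve $\gamma:[s,t]\to\R^N$ such that
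$$
|\gamma'(\sigma)+V(\gamma(\sigma),\sigma)|\le1\qquad\text{for a.e. }\sigma .
$$
Its \emph{displacement} is $\gamma(t)-\gamma(s)$. Paths have speed at most $K$. They can be concatenated, and they remain paths after integer translations in space and in time. For $s\le t$, the set
$$
R_{s,t}(x)=\{\gamma(s) : \gamma\text{ is a path on $[s,t]$ with }\gamma(t)=x\}
$$
is nonempty and compact (see the Appendix). We write $\Delta(x,t)=x-R_{0,t}(x)$ for the set of displacements of the paths on $[0,t]$ that end at $x$. Taking for $A$ the closed unit ball in \eqref{eq:control} and rescaling, we find
\begin{equation}\label{eq:uep}
u^\ep(x,t)=\max\big\{u_0(x-z) : z\in\ep\Delta(x/\ep,t/\ep)\big\}.
\end{equation}

The main step is the following controllability property. Let $\beta$ be the volume of a ball of radius $r=1/(2+L)$, and fix an integer $\tau>2+1/(\beta\alpha^*)$.

\begin{Lemma}\label{lem:steer}
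If $x,y\in\R^N$ and $t-s\ge\tau$, there is a path on $[s,t]$ from a point of $x+\Z^N$ to $y$, and hence also one from $x$ to a point of $y+\Z^N$.
\end{Lemma}

We postpone the proof and show first how the lemma determines the shape of $\Delta(x,t)$. A \emph{loop} is a path $\gamma$ on $[0,n]$, where $n$ is a positive integer, with both endpoints in $\Z^N$. Its \emph{velocity} is $(\gamma(n)-\gamma(0))/n$. Loops exist by Lemma \ref{lem:steer}, and they can be run one after another after integer translations. Define
$$
\W=\text{the closure of the set of velocities of loops,}
$$
and denote the Hausdorff distance by $d_H$.

\begin{Corollary}\label{cor:shape}
The set $\W$ is convex and contained in $\{|q|\le K\}$. For all $x\in\R^N$ and $t\ge0$,
\begin{equation}\label{eq:outer}
\dist(z,t\W)\le C_0:=2K(2\tau+1)\qquad\text{for all }z\in\Delta(x,t).
\end{equation}
Moreover, for each $\delta>0$ there is $C_\delta$, independent of $x$ and $t$, such that
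\begin{equation}\label{eq:shape}
d_H(\Delta(x,t),t\W)\le\delta t+C_\delta .
\end{equation}
\end{Corollary}

\begin{proof}
Take two loops with durations $n,n'$ and velocities $q,q'$. Running the first $n'$ times and the second $n$ times gives a loop with velocity $(q+q')/2$. Since $\W$ is closed, it is convex. It lies in $\{|q|\le K\}$ by the bound on the speed.

Let $z$ be the displacement of a path on $[0,t]$. By Lemma \ref{lem:steer}, this path extends to one on $[-\tau,\lceil t\rceil+\tau]$ with both endpoints in $\Z^N$. After a time shift the extension is a loop of duration $n\le t+2\tau+1$, and its velocity $q$ satisfies $|z-nq|\le K(n-t)$. Hence $|z-tq|\le2K(n-t)\le C_0$, which is \eqref{eq:outer}.

Conversely, if $z$ is the displacement of any path on $[0,t']$ with $t'\ge t$, then
\begin{equation}\label{eq:end}
\dist(z,\Delta(x,t))\le K(t'-t+2\tau).
\end{equation}
For $t<\tau$ this follows from the bound on the speed. For $t\ge\tau$, follow the path until time $t-\tau$, steer to a point of $x+\Z^N$ at time $t$, and translate the result so that it ends at $x$. This changes the displacement by at most $K(t'-t+\tau)+K\tau$.

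Now repeat a loop of duration $n$ and velocity $q$ up to the first multiple $t'\ge t$ of $n$. The displacement is $t'q$, so \eqref{eq:end} gives $\dist(tq,\Delta(x,t))\le2K(n+\tau)$. Since $\W$ is compact, the velocities of some finite family of loops are $\delta$-dense in it. If $n_\delta$ is the longest duration in this family, every point of $t\W$ is within $\delta t+2K(n_\delta+\tau)$ of $\Delta(x,t)$. Together with \eqref{eq:outer}, this proves \eqref{eq:shape}.
\end{proof}

Both Lemma \ref{lem:steer} and the bound \eqref{eq:lower} come from the next inequality.

\begin{Lemma}\label{lem:mean}
Let $s\in\R$ and $P\in\R^N$, and let $f$ be a Lipschitz function such that $f(x)-P\cdot x$ is $\Z^N$-periodic. For $t\ge s$ set
\begin{equation}\label{eq:value}
u(x,t)=\max\{f(y) : y\in R_{s,t}(x)\}.
\end{equation}
Then $u$ is locally Lipschitz and nondecreasing along paths, $u(x,t)-P\cdot x$ is periodic in $x$, and, for a.e. $t>s$,
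\begin{equation}\label{eq:mean}
\frac d{dt}\int_Qu(x,t)\,dx\ge c_I\,\alpha(t)\int_Q|Du(x,t)|\,dx+b(t)\cdot P .
\end{equation}
\end{Lemma}

\begin{proof}
The Lipschitz bound is Gronwall's inequality (see the Appendix). Monotonicity follows by concatenating paths, and periodicity by translating them. If $u$ is differentiable at $(x,t)$ and $|e|\le1$, differentiating $u$ along the solution of $\gamma'=-V(\gamma,\cdot)-e$ through $(x,t)$ gives $u_t\ge(V+e)\cdot Du$. By Rademacher's theorem,
\begin{equation}\label{eq:ae}
u_t\ge|Du|+V\cdot Du\qquad\text{a.e.}
\end{equation}
Fix $t$. Since $V$ and $u-P\cdot x$ are periodic and $\int_Q\dv_xV\,dx=0$, integration by parts gives, for every $c\in\R$,
\begin{align*}
\int_QV\cdot Du\,dx&=\int_QV\cdot P\,dx-\int_Q(u-P\cdot x)\dv_xV\,dx\\
&=b(t)\cdot P-\int_Q(u-c)\dv_xV\,dx .
\end{align*}
By H\"older's inequality and \eqref{eq:poin}, it follows that
$$
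\int_QV\cdot Du\,dx\ge b(t)\cdot P-c_I\|\dv_xV(\cdot,t)\|_{L^N(Q)}\int_Q|Du|\,dx .
$$
Integrating \eqref{eq:ae} over $Q$ now yields \eqref{eq:mean}.
\end{proof}

We can now prove the controllability property.

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Suppose that $x$ does not belong to the closed periodic set $E=R_{s,t}(y)+\Z^N$. Define $u$ by \eqref{eq:value} with
$$
f=\min\big(1,\dist(\cdot,E)/\dist(x,E)\big).
$$
Then $u$ is periodic in space, $0\le u\le1$, $u(x,s)=1$ and $u(y,t)=0$. Let $\xi$ and $\eta$ be the solutions of $\gamma'=-V(\gamma,\cdot)$ on $[s,t]$ with $\xi(s)=x$ and $\eta(t)=y$. As $u$ is nondecreasing along paths, $u=1$ along $\xi$ and $u=0$ along $\eta$.

Fix $\sigma\in[s+1,t-1]$ and $|z|\le r$. The curves
$$
\rho\mapsto\xi(\rho)+(\rho-\sigma+1)z\ \text{ on }[\sigma-1,\sigma],\qquad
\rho\mapsto\eta(\rho)+(\sigma+1-\rho)z\ \text{ on }[\sigma,\sigma+1]
$$
are paths, since both satisfy $|\gamma'+V(\gamma,\cdot)|\le(1+L)|z|\le1$. The first leads from $\xi(\sigma-1)$ to $\xi(\sigma)+z$, and the second from $\eta(\sigma)+z$ to $\eta(\sigma+1)$. Therefore
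$$
u(\cdot,\sigma)=1\ \text{ on }B_r(\xi(\sigma))\qquad\text{and}\qquad u(\cdot,\sigma)=0\ \text{ on }B_r(\eta(\sigma)).
$$
By periodicity, and because $r\le\frac12$, each of the values $0$ and $1$ is taken on a subset of $Q$ of measure at least $\beta$. Thus, for every $c\in\R$,
$$
\|u(\cdot,\sigma)-c\|_{L^{N/(N-1)}(Q)}\ge\|u(\cdot,\sigma)-c\|_{L^1(Q)}\ge\beta(|c|+|1-c|)\ge\beta ,
$$
and \eqref{eq:poin} gives $c_I\int_Q|Du(\cdot,\sigma)|\ge\beta$. We integrate \eqref{eq:mean}, with $P=0$, over $(s,t)$. Since $\alpha$ is nonnegative and $1$-periodic, we obtain
$$
1\ge\int_Qu(\cdot,t)-\int_Qu(\cdot,s)\ge\beta\int_{s+1}^{t-1}\alpha(\sigma)\,d\sigma\ge\beta(\tau-2)\alpha^*>1,
$$
a contradiction. So $x\in E$, which is the assertion of the lemma.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
$$
\bar H(P)=\max_{q\in\W}\,(-q\cdot P).
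$$
This function is convex, positively $1$-homogeneous and $K$-Lipschitz. By \eqref{eq:control} with $F=0$ and the convex set $A=\W$, the solution of \eqref{eq:hom} is
\begin{equation}\label{eq:ubar}
\bar u(x,t)=\max\{u_0(x-z) : z\in t\W\}.
\end{equation}
Let $|x|\le M$ and $t\le T$. The two sets over which $z$ ranges in \eqref{eq:uep} and \eqref{eq:ubar} lie in $\{|z|\le KT\}$. By \eqref{eq:shape}, their Hausdorff distance is at most $\delta T+\ep C_\delta$. If $\omega$ is the modulus of continuity of $u_0$ on the closed ball of radius $M+KT$, then
$$
|u^\ep(x,t)-\bar u(x,t)|\le\omega(\delta T+\ep C_\delta).
$$
Letting $\ep\to0$ and then $\delta\to0$ proves the convergence.

For \eqref{eq:lower}, define $u$ by \eqref{eq:value} with $s=0$ and $f(x)=P\cdot x$. By \eqref{eq:outer},
$$
u(x,t)-P\cdot x=\max_{z\in\Delta(x,t)}(-z\cdot P)\le t\bar H(P)+C_0|P| .
$$
The left-hand side is periodic in $x$, so $\int_Q|Du|\ge|\int_QDu|=|P|$. Integrating \eqref{eq:mean} over $(0,n)$ for a positive integer $n$, and using $\alpha\ge0$, we get
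$$
n\big(c_I\alpha^*|P|+\bar b\cdot P\big)\le\int_Q\big(u(x,n)-P\cdot x\big)\,dx\le n\bar H(P)+C_0|P| .
$$
Dividing by $n$ and letting $n\to\infty$ gives \eqref{eq:lower}. The coercivity follows because $\alpha^*>0$.
\end{proof}

\section{Rate of convergence}\label{sec:rate}

To remove the term $\delta t$ from \eqref{eq:shape}, we cut a long loop into boundedly many pieces. For this we use a theorem of Stromquist and Woodall \cite{SW}: \emph{given $m$ nonatomic probability measures on a compact interval and $\theta\in[0,1]$, there is a union of at most $m$ subintervals to which each of the measures gives mass $\theta$.}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Set $C=2K(N+2)(\tau+1)$, so that $C\ge C_0$. By \eqref{eq:uep} and \eqref{eq:ubar}, it suffices to show that $d_H(\Delta(x,t),t\W)\le C$ for all $x$ and all $t>0$. In view of \eqref{eq:outer} and the definition of $\W$, we only need to prove that $\dist(tq,\Delta(x,t))\le C$ when $q$ is the velocity of a loop $\gamma$.

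After repeating $\gamma$, we may assume that its duration $n$ is at least $t$. Apply the theorem above, with $\theta=t/n$, to the $N+1$ probability measures on $[0,n]$ whose densities are proportional to $1$ and to $K+1+\gamma_i'$, $i=1,\dots,N$. It provides at most $N+1$ arcs of $\gamma$ whose durations add up to $t$ and whose displacements add up to $tq$.

Shift these arcs by integers in time so that each is preceded by a gap of length between $\tau$ and $\tau+1$. The first gap begins at time $0$, and each later gap begins when the previous arc ends. Start from the origin. During each gap, use Lemma \ref{lem:steer} to reach a lattice translate of the initial point of the next arc, and then follow the corresponding translate of that arc. The result is a path on an interval $[0,t']$, with
$$
0\le t'-t\le(N+1)(\tau+1),
$$
whose displacement is within $K(t'-t)$ of $tq$. By \eqref{eq:end},
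\[
\dist(tq,\Delta(x,t))\le2K(t'-t+\tau)\le C .\qedhere
\]
\end{proof}

\section{Appendix}

For completeness, we verify the three standard facts used above.

\smallskip\noindent{\bf Compactness of $R_{s,t}(x)$.}
The set is nonempty because the integral curves of $-V$ are paths. A continuous curve $\gamma$ is a path exactly when $\sigma\mapsto\gamma(\sigma)+\int_s^\sigma V(\gamma(\rho),\rho)\,d\rho$ is $1$-Lipschitz, and this property is preserved under uniform limits. Since paths are $K$-Lipschitz, the Arzel\`a--Ascoli theorem gives the compactness.

\smallskip\noindent{\bf Lipschitz continuity of \eqref{eq:value}.}
For measurable $a:\R\to\R^N$ with $|a|\le1$, let $X^a(x,t)$ be the position at time $s$ of the solution of $\gamma'=a-V(\gamma,\cdot)$ with $\gamma(t)=x$. Then $u=\sup_af\circ X^a$. For $t,t'\in[s,T]$, Gronwall's inequality gives
$$
|X^a(x,t)-X^a(x',t')|\le e^{L(T-s)}\big(|x-x'|+K|t-t'|\big),
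$$
uniformly in $a$. Hence $u$ is Lipschitz on $\R^N\times[s,T]$.

\smallskip\noindent{\bf The constant in \eqref{eq:poin}.}
Let $c$ be a median of $f$ on $Q$, and let $g$ be the positive or the negative part of $f-c$. Then $|\{g>\lambda\}|\le\frac12$ for all $\lambda>0$. With norms taken in $L^{N/(N-1)}(Q)$, Minkowski's inequality, the definition of $c_I$ and the coarea formula give
$$
\|g\|\le\int_0^\infty\|\mathbf 1_{\{g>\lambda\}}\|\,d\lambda\le c_I\int_0^\infty{\rm Per}(\{g>\lambda\},Q)\,d\lambda=c_I\int_Q|Dg|\,dx .
$$
Adding the estimates for the two parts yields \eqref{eq:poin}.

\end{document}
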